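\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\pl}{\partial}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\begin{center}
{\LARGE\bf A short heat flow proof of the Hermitian-Einstein theorem for Higgs pairs on Gauduchon manifolds\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Jacob's theorem that the Donaldson heat flow of an indecomposable Higgs pair on a compact Gauduchon manifold converges exactly when the pair is stable. The $C^0$ estimate comes from one identity for the resolvent $(I+h)^{-1}$, averaged over all rescalings of the metric. The Uhlenbeck-Yau regularity theorem for weakly holomorphic subbundles is not assumed. We prove it from polynomial interpolation and Levi's extension theorem.
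\end{abstract}

\section{Introduction}

Slope stability decides whether an indecomposable holomorphic vector bundle carries a Hermitian-Einstein metric. This is due to Narasimhan and Seshadri \cite{NS} on curves, to Donaldson \cite{Don} on projective surfaces, and to Uhlenbeck and Yau \cite{UY} on compact K\"ahler manifolds. The K\"ahler hypothesis was removed by Buchdahl \cite{Buch} and by Li and Yau \cite{LY}, and Simpson \cite{Simp} treated Higgs bundles.

Here we consider a holomorphic bundle $E$, a holomorphic bundle $V_0$ with a fixed metric $\eta$, and a Higgs field $\theta\in H^0(\End(E)\otimes V_0)$. The equation for a metric $H$ on $E$, with Chern curvature $F_H$, is
\begin{equation}\label{HE}
\Phi_H:=i\Lambda F_H+[\theta,\theta^\dagger]_\eta-\lambda I=0.
\end{equation}
L\"ubke and Teleman \cite{LT2} solved it for stable pairs on Gauduchon manifolds by the continuity method. Jacob \cite{J} studied the associated flow
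\begin{equation}\label{flow}
H^{-1}\dot H=-\Phi_H,\qquad H(0)=H_0,
\end{equation}
and our purpose is to give a simpler proof of his main theorem.

\begin{theorem}\label{main}
Let $(E,\theta)$ be an indecomposable pair over a compact Gauduchon manifold $X$. For every initial metric $H_0$ the flow \eqref{flow} exists for all time. It converges along a sequence of times to a solution of \eqref{HE} if and only if $(E,\theta)$ is stable, and in that case the whole flow converges in $C^\infty$.
\end{theorem}

The main task is to bound $h=H_0^{-1}H$, and on a general Gauduchon manifold two methods have been used. The first, from \cite{UY}, takes an iterated limit of normalized powers $h^\sigma$. It is adapted to the flow in \cite{J}, and it also underlies the recent work \cite{WYY,XYY}. The second, from \cite{Simp}, takes a limit of $\log h/\|\log h\|$, shows that its eigenvalues are constant, and builds a filtration from them. Nie and Zhang \cite{NZ} (see also \cite{ZZZ}) brought it to the Gauduchon case, with $\int\Tr(\Phi_H\log h)$ in place of Donaldson's functional. One can also deduce Theorem \ref{main} from \cite{LT2} and the maximum principle, but this only moves the estimate to an auxiliary elliptic equation. All of these routes rest on the theorem of Uhlenbeck and Yau that a weakly holomorphic subbundle is a coherent subsheaf. Popovici's simplified proof of that theorem \cite{Pop} is a paper in itself, and it relies in turn on Shiffman's theorem on separately meromorphic functions \cite{Sh2}.

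Our proof is shorter in three places.
\begin{itemize}
\item We work with $u=(I+h)^{-1}$. The Leibniz rule alone shows that $u$ satisfies an exact analogue of the Chern-Weil formula. For most constant rescalings of a degenerating metric, $u$ is close to a projection, so a single weak limit brings in stability. No eigenvalue inequalities for $\bar\pl h^\sigma$, filtrations, or specially chosen times enter the $C^0$ estimate.
\item We prove the regularity theorem directly. Since only small energy has to be considered, the functions to be interpolated are bounded and holomorphic. This avoids currents, $L^2$ estimates for $\bar\pl$, and separate meromorphy.
\item The higher estimates and the convergence follow from the formula for the Laplacian of $\Tr h$ and linear theory. The Bochner formulas with torsion, the interpolation inequalities and the Moser iterations of \cite{J} are not needed.
\end{itemize}
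We quote only standard linear elliptic and parabolic theory, short time existence, basic real and complex analysis, the Chern-Weil formula, and Levi's extension theorem of 1910.

Several ideas are borrowed. Destabilizing by a weak $W^{1,2}$ limit, and studying this limit on complex lines, are due to Uhlenbeck and Yau. Proposition \ref{coercive} is modeled on \cite[Proposition 5.3]{Simp} and uses the integral of Nie and Zhang. Sections 3 and 4 streamline arguments of Donaldson and Simpson, whose Hermitian versions appear in \cite{Z,ZZZ,CLZZ}. In Section 6, the Cauchy transform is used as in \cite{V}, the interpolation is the method of Bernstein, Leja and Siciak \cite{Sic}, and the Hartogs figure is found as in \cite{Sh1}. For related work in the almost complex setting see \cite{Can}. What we have not seen elsewhere is the averaged resolvent argument and this short arrangement of the regularity proof.

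Section 2 sets up notation and proves the two identities we need, and Section 3 applies the first to the flow. Section 4 reduces Theorem \ref{main} to a $C^0$ bound, which Section 5 derives from stability. Section 6 proves the regularity theorem and is independent of the rest.

\section{Preliminaries}

Let $X$ be compact and connected of dimension $n$, with fundamental form $\omega$. Integrals over $X$ are taken against $\omega^n/n!$. Put $P=i\Lambda\pl\bar\pl$ on functions. The Gauduchon condition $\pl\bar\pl(\omega^{n-1})=0$ says that
\[
\int_X Pf=0\qquad\text{for all } f\in C^\infty(X).
\]
Hence $\deg E=\frac1{2\pi}\int_X\Tr(i\Lambda F_H)$ does not depend on $H$. The degree of a torsion free sheaf is that of its determinant, and its slope is $\mu=\deg/\rk$. We write $r=\rk E$ and $\lambda=2\pi\mu(E)/\Vol(X)$. Then $\Phi_H$ is $H$-Hermitian, is unchanged when $H$ is multiplied by a constant, and satisfies $\int_X\Tr\Phi_H=0$.

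\begin{definition}
A sub-Higgs sheaf is a coherent subsheaf $\F\subset E$ with torsion free quotient such that $\theta\F\subset\F\otimes V_0$. The pair $(E,\theta)$ is stable if $\mu(\F)<\mu(E)$ for all such $\F$ with $0<\rk\F<r$. It is indecomposable if $E$ is not a direct sum of two nonzero $\theta$-invariant holomorphic subbundles.
\end{definition}

For an endomorphism $\beta$ of $E$ set $D\beta=(\bar\pl\beta,[\theta,\beta])$. To compute at a point, take holomorphic coordinates with $\omega=i\sum dz^j\wedge d\bar z^j$ there, and let $\theta_l$ be the components of $\theta$ in a unitary frame of $V_0$. Thus $[\theta,\theta^\dagger]_\eta=\sum[\theta_l,\theta_l^\dagger]$. The components $D_\alpha$ of $D$ are the derivations $\pl_{\bar j}$ and $[\theta_l,\cdot\,]$, and $|D\beta|^2=\sum\Tr(D_\alpha\beta\,(D_\alpha\beta)^\dagger)$.

A sub-Higgs sheaf $\F$ is a subbundle outside an analytic set of codimension at least two. If $p$ is the $H$-orthogonal projection onto it, the Chern-Weil formula \cite{Kob,LT} states that $2\pi\deg\F=\int_X(\Tr(p\,i\Lambda F_H)-|\bar\pl p|_H^2)$. Since $\theta p=p\theta p$, we have $\Tr(p[\theta,\theta^\dagger]_\eta)=|[\theta,p]|_H^2$. Therefore
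\begin{equation}\label{CW}
2\pi\rk(\F)\,(\mu(\F)-\mu(E))=\int_X\Big(\Tr(p\,\Phi_H)-|Dp|_H^2\Big).
\end{equation}

\begin{lemma}\label{identities}
Let $K$ and $H$ be metrics on $E$, and put $h=K^{-1}H$ and $u=(I+h)^{-1}$. Then
\begin{align}
P\Tr h&=\Tr\big(h(\Phi_K-\Phi_H)\big)+|(Dh)h^{-1/2}|_K^2,\label{trace}\\
\int_X\Tr(u\,\Phi_H)&=\int_X\Big(\Tr(u\,\Phi_K)-|u^{-1/2}(Du)(I-u)^{-1/2}|_K^2\Big).\label{resolvent}
\end{align}
\end{lemma}

\begin{proof}
Take adjoints with respect to $K$, and let $\nabla$ be its Chern connection. The Chern connection of $H$ is $\nabla+h^{-1}\nabla^{1,0}h$, where $\nabla_jh=(\pl_{\bar j}h)^\dagger$. The $H$-adjoint of $\theta_l$ is $h^{-1}\theta_l^\dagger h=\theta_l^\dagger-h^{-1}[\theta_l,h]^\dagger$. Together these give
\[
\Phi_K-\Phi_H=\sum D_\alpha\big(h^{-1}(D_\alpha h)^\dagger\big).
\]
By the Leibniz rule, every endomorphism $v$ satisfies
\[
\sum\Tr D_\alpha\big(vh^{-1}(D_\alpha h)^\dagger\big)=\Tr\big(v(\Phi_K-\Phi_H)\big)+\sum\Tr\big((D_\alpha v)h^{-1}(D_\alpha h)^\dagger\big).
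\]
Commutators are traceless, so the left side is $\sum\pl_{\bar j}\Tr(vh^{-1}\nabla_jh)$. For $v=h$ we obtain \eqref{trace}.

For $v=uh=I-u$ the left side is $P\log\det(I+h)$. Since $Dv=-Du$ and $Dh=-u^{-1}(Du)u^{-1}$, the last sum equals
\[
\sum\Tr\big((D_\alpha u)(I-u)^{-1}(D_\alpha u)^\dagger u^{-1}\big)=|u^{-1/2}(Du)(I-u)^{-1/2}|_K^2.
\]
Integrating, and using $\int_X\Tr\Phi_K=\int_X\Tr\Phi_H=0$, gives \eqref{resolvent}.
\end{proof}

The endomorphism $h$ is positive and Hermitian for both metrics, and by Cauchy-Schwarz $|\bar\pl\Tr h|^2\le|(Dh)h^{-1/2}|_K^2\Tr h$. So \eqref{trace} implies
\begin{equation}\label{log}
P\log\Tr h\ge-|\Phi_K|_K-|\Phi_H|_H.
\end{equation}
We exploit such inequalities through the following standard fact.

\begin{lemma}\label{scalar}
Let $f$ be a smooth real function with $Pf\ge-A$ for a constant $A$. Then for all $\tau>0$
\[
\sup_Xf\le A\tau+C_\tau\int_X|f|,\qquad\qquad\int_X\big(\sup_Xf-f\big)\le CA,
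\]
where $C_\tau$ and $C$ do not depend on $f$ or $A$.
\end{lemma}

\begin{proof}
The heat operator $e^{\tau P}$ fixes constants and has a smooth, strictly positive kernel. Thus $e^{\tau P}f-f=\int_0^\tau e^{tP}Pf\,dt\ge-A\tau$, and the upper bound for the kernel gives the first inequality. At a maximum point of $f$ we get $e^P(\sup f-f)\le A$, and the lower bound for the kernel gives the second.
\end{proof}

\section{The heat flow}

In a holomorphic frame, \eqref{flow} is the following equation for the Hermitian matrix $H$:
\begin{equation}\label{local}
\dot H-PH=-g^{j\bar k}(\pl_{\bar k}H)H^{-1}\pl_jH-H([\theta,\theta^\dagger]_\eta-\lambda I).
\end{equation}
Here $P=g^{j\bar k}\pl_j\pl_{\bar k}$ acts on each entry. The system is semilinear and strictly parabolic, so it has a smooth solution for a short time.

We compare solutions using Donaldson's function
\[
\sigma(K,H)=\Tr(K^{-1}H)+\Tr(H^{-1}K)-2r.
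\]
On any set of metrics uniformly equivalent to $H_0$, it is comparable to $|H-K|_{H_0}^2$.

\begin{lemma}\label{monotone}
If $K(t)$ and $H(t)$ evolve by the flow on $[0,T)$, then $\sup_X\sigma(K(t),H(t))$ is non-increasing. Moreover $\Phi=\Phi_{H(t)}$ satisfies
\[
|\Phi|_H\le A:=\sup_X|\Phi_{H_0}|_{H_0},\qquad\qquad 2\int_0^T\!\!\int_X|D\Phi|_H^2\,dt\le A^2\Vol(X).
\]
\end{lemma}

\begin{proof}
For $h=K^{-1}H$ we have $\pl_t\Tr h=\Tr(h(\Phi_K-\Phi_H))$. Applying \eqref{trace} to the two metrics in both orders gives
\[
(\pl_t-P)\sigma=-|(Dh)h^{-1/2}|_K^2-|(Dh^{-1})h^{1/2}|_H^2,
\]
and the first claim follows from the maximum principle. Now take the two solutions to be $H(t)$ and $H(t+\tau)$. Then $h=I-\tau\Phi+O(\tau^2)$ and $\sigma=\tau^2|\Phi|_H^2+O(\tau^3)$, with smooth error terms. The coefficient of $\tau^2$ in the last display is
\[
(\pl_t-P)|\Phi|_H^2=-2|D\Phi|_H^2.
\]
The maximum principle gives the bound on $\Phi$, and integration gives the bound on $D\Phi$.
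\end{proof}

\section{Convergence of the flow}

From now on $h=H_0^{-1}H$, and unmarked norms and adjoints refer to $H_0$. In this section we show that Theorem \ref{main} follows once $h$ and $h^{-1}$ are bounded along the flow of a stable pair.

\begin{proposition}\label{higher}
Suppose $H(t)$ solves \eqref{flow} on $[0,T)$, where $T\le\infty$, and $h,h^{-1}$ are uniformly bounded. Then $h$ is uniformly bounded in $C^k$ for every $k$.
\end{proposition}

\begin{proof}
We first show that the family $h(t)$ is equicontinuous. Integrating \eqref{trace} with $K=H_0$ bounds $\bar\pl h$ in $L^2$. As $h$ is Hermitian, the family is bounded in $W^{1,2}$, and so precompact in $L^2$. By \eqref{trace} and Lemma \ref{monotone}, $P\sigma(H(t),H(t'))\ge-C$ for all $t,t'$. Lemma \ref{scalar} then gives, for every $\tau>0$,
\[
\sup_X|h(t)-h(t')|^2\le C\tau+C_\tau\|h(t)-h(t')\|_{L^2}^2.
\]
So the family is precompact in $C^0$. In a fixed finite set of charts, the matrices $H(t)$ therefore have a common modulus of continuity $\kappa$.

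Next let $M=\sup_X|\nabla h(t)|$, where $\nabla$ is the Chern connection of $H_0$. Since $\dot H$ is bounded, \eqref{local} gives $|PH|\le C(1+M^2)$. The interior gradient estimate for $P$ on a small ball $B_\rho(x)$ reads
\[
|df(x)|\le C\big(\rho\sup\nolimits_{B_\rho(x)}|Pf|+\rho^{-1}\operatorname{osc}_{B_\rho(x)}f\big).
\]
Applied to the entries of $H$, it yields $M\le C_1(1+\rho M^2+\rho^{-1}\kappa(\rho))$ for all $\rho\le\rho_0$, with $C_1$ and $\rho_0$ independent of $t$. If $M$ is large we may take $\rho=1/(2C_1M)$, and then
\[
\tfrac12\le C_1M^{-1}+2C_1^2\,\kappa\big(1/(2C_1M)\big).
\]
The right side tends to zero as $M\to\infty$, so $M$ is uniformly bounded.

The right side of \eqref{local} is now bounded. Away from $t=0$, the interior parabolic $L^q$ estimates \cite{Lieb} give uniform space-time H\"older bounds for $H$ and its first spatial derivatives. The Schauder estimates then give all higher bounds.
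\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming the $C^0$ bound]
By Lemma \ref{monotone} we have $e^{-At}H_0\le H(t)\le e^{At}H_0$. So at a finite time $T$, Proposition \ref{higher} shows that $H(t)$ converges smoothly to a metric, from which the flow continues. This proves long time existence.

Let $(E,\theta)$ be stable, and assume $h,h^{-1}$ are bounded on $[0,\infty)$. By Lemma \ref{monotone} and Proposition \ref{higher}, there are $t_i\to\infty$ such that $H(t_i)$ converges smoothly to a metric $H_\infty$ with $D\Phi_{H_\infty}=0$. Being holomorphic, $\Phi_{H_\infty}$ has constant eigenvalues, which are real with sum zero. If $\Phi_{H_\infty}\ne0$, let $p$ be the projection onto its positive eigenspaces. Then $p\ne0,I$, and $Dp=0$ because $p$ is a polynomial in $\Phi_{H_\infty}$. By \eqref{CW}, $\im p$ violates stability. Hence $H_\infty$ solves \eqref{HE}. It is a stationary solution of the flow, so $\sup_X\sigma(H_\infty,H(t))$ decreases to zero. By Proposition \ref{higher}, $H(t)\to H_\infty$ in $C^\infty$.

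Conversely, suppose some metric solves \eqref{HE}, and let $\F$ be a sub-Higgs sheaf with $0<\rk\F<r$. By \eqref{CW}, $\mu(\F)\le\mu(E)$, and equality forces $Dp=0$ outside an analytic set of codimension at least two. In that case $p$ extends by Hartogs' theorem to a holomorphic projection commuting with $\theta$, which decomposes $(E,\theta)$. So the inequality is strict and the pair is stable.
\end{proof}

\section{Stability and the $C^0$ bound}

For a metric $H$ put $s=\log h$. Let $s_{\min}$ and $s_{\max}$ be its extreme eigenvalues, viewed as functions on $X$, and set
\[
a=\inf_Xs_{\min},\qquad b=\sup_Xs_{\max}.
\]
Suppose $|\Phi_H|_H\le A$. The functions $\log\Tr h$ and $\log\Tr h^{-1}$ differ from $s_{\max}$ and $-s_{\min}$ by at most $\log r$. So \eqref{log} and Lemma \ref{scalar} give
\begin{equation}\label{ends}
\int_X(b-s_{\max})+\int_X(s_{\min}-a)\le C.
\end{equation}
Constants in this section depend only on $A$, $H_0$ and the fixed data. The key estimate does not involve the flow.

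\begin{proposition}\label{coercive}
If $(E,\theta)$ is stable, there are $\delta,C>0$ such that every metric with $|\Phi_H|_H\le A$ satisfies
\[
\delta(b-a)\le C+\int_X\Tr(s\,\Phi_H).
\]
\end{proposition}

Let us first deduce the bound assumed in Section 4. Along the flow $\frac d{dt}\int_X\Tr s=-\int_X\Tr\Phi_H=0$, so $a\le0\le b$. Hence $Y(t)=\int_X\Tr s^2$ is at most $r\Vol(X)(b-a)^2$, and for some $c>0$
\[
\dot Y=-2\int_X\Tr(s\,\Phi_H)\le2C-2\delta(b-a)\le2C-c\sqrt Y.
\]
Thus $Y$ is bounded. By \eqref{ends} so are $a$ and $b$, and therefore so are $h$ and $h^{-1}$.

To prove Proposition \ref{coercive} we need the regularity theorem of Uhlenbeck and Yau, whose proof is given in Section 6.

\begin{theorem}\label{UY}
Let $p\in W^{1,2}(\End E)$ satisfy $p=p^\dagger=p^2$ and $(I-p)\bar\pl p=0$ almost everywhere. Let $\F$ be the sheaf of holomorphic sections of $E$ which lie in $\im p$ almost everywhere. Then $\F$ is coherent with torsion free quotient, and $p$ is almost everywhere the orthogonal projection onto $\F$.
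\end{theorem}

For a Hermitian endomorphism $u$ with $0\le u\le I$, define
\[
Z(u)=\int_X\Big(\Tr\big(u(I-u)\big)+\det u+\det(I-u)\Big).
\]
This vanishes exactly when $u$ is almost everywhere a projection different from $0$ and $I$. The next lemma extends the stability inequality from such projections to all $u$, at a cost measured by $Z$.

\begin{lemma}\label{gap}
If $(E,\theta)$ is stable, there are $\delta,C>0$ such that every smooth Hermitian $u$ with $0<u<I$ satisfies
\[
L(u):=\int_X\Big(\Tr(u\,\Phi_{H_0})-|u^{-1/2}Du|^2\Big)\le-\delta+CZ(u).
\]
\end{lemma}

\begin{proof}
Since $L$ is bounded above, it is enough to find $\delta>0$ such that $Z(u)<\delta$ implies $L(u)\le-\delta$. If there is none, choose $u_i$ with $Z(u_i)<1/i$ and $L(u_i)>-1/i$. Then $B_i=u_i^{-1/2}Du_i$ is bounded in $L^2$. As $|Du_i|\le|B_i|$ and $u_i$ is Hermitian, $u_i$ is bounded in $W^{1,2}$. Pass to a subsequence so that $u_i\to p$ weakly in $W^{1,2}$ and almost everywhere, and $B_i\to B$ weakly in $L^2$.

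We have $Z(p)=0$, so $p$ is almost everywhere a projection different from $0$ and $I$. Taking the weak limit in $Du_i=u_i^{1/2}B_i$ gives $Dp=pB$. Hence $(I-p)Dp=0$, that is,
\[
(I-p)\bar\pl p=0,\qquad(I-p)\theta p=0.
\]
By Theorem \ref{UY}, $p$ is the projection onto a sub-Higgs sheaf $\F$ with $0<\rk\F<r$. Weak lower semicontinuity of the norm gives
\[
\int_X\Big(\Tr(p\,\Phi_{H_0})-|Dp|^2\Big)\ge\limsup L(u_i)\ge0.
\]
By \eqref{CW} this contradicts stability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coercive}]
For $y\in[a,b]$ put $u_y=(I+e^{-y}h)^{-1}$. Apply \eqref{resolvent} to the metrics $H_0$ and $e^{-y}H$. Since $(I-u_y)^{-1}\ge I$, Lemma \ref{gap} gives
\begin{equation}\label{scale}
\int_X\Tr(u_y\Phi_H)\le L(u_y)\le-\delta+CZ(u_y).
\end{equation}
We integrate this in $y$. An eigenvalue $x\in[a,b]$ of $s$ corresponds to the eigenvalue $\chi(y-x)$ of $u_y$, where $\chi(t)=e^t/(1+e^t)$, and
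\begin{equation}\label{chi}
\int_a^b\chi(y-x)\,dy=b-x+\log\frac{1+e^{x-b}}{1+e^{a-x}}.
\end{equation}
The last term has absolute value at most $\log2$. So $\int_a^bu_y\,dy$ equals $bI-s$ plus a uniformly bounded function of $s$. This error is $H$-Hermitian, hence bounded in the $H$-norm. Because $\int_X\Tr\Phi_H=0$, the left side of \eqref{scale} integrates to at least $-\int_X\Tr(s\Phi_H)-C$.

It remains to bound $\int_a^bZ(u_y)\,dy$. We have
\[
\chi(1-\chi)=\chi',\qquad\det u_y\le\chi(y-s_{\max}),\qquad\det(I-u_y)\le1-\chi(y-s_{\min}).
\]
So \eqref{chi} and \eqref{ends} give
\[
\int_a^bZ(u_y)\,dy\le\int_X\Big(r+(b-s_{\max})+(s_{\min}-a)+2\log2\Big)\le C.
\]
Thus $-\int_X\Tr(s\Phi_H)\le-\delta(b-a)+C$, as claimed.
\end{proof}

\section{Regularity of weakly holomorphic subbundles}

Theorem \ref{UY} is local, so we work in a holomorphic frame over a domain in $\C^n$. By a \emph{weak projection} we mean a bounded $r\times r$ matrix function $p\in W^{1,2}$ with $p^2=p$ and $(I-p)\bar\pl p=0$. It need not be Hermitian. Its rank $\Tr p$ is an integer valued $W^{1,2}$ function, hence a constant $k$. We fix $k$ and may assume $0<k<r$. A point is \emph{regular} if, near it, $\im p$ agrees almost everywhere with a holomorphic subbundle.

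Let $p_0=\operatorname{diag}(I_k,0)$ and let $\Delta$ be the unit disc. The graph of an $(r-k)\times k$ matrix $f$ is the subspace $\{(\xi,f\xi)\}\subset\C^r$.

\begin{lemma}\label{small}
For every $n$ there are $\epsilon_n,C_n>0$ and $\rho_n\in(0,1)$ with the following property. If $p$ is a weak projection on $\Delta^n$ with $\|p-p_0\|_{W^{1,2}}\le\epsilon_n$, then almost everywhere on $\rho_n\Delta^n$ its image is the graph of a holomorphic matrix $f$ with $|f|\le C_n$.
\end{lemma}

Before the proof, note that the lemma in a given dimension $n$ implies, in the same dimension, that
\begin{equation}\label{criterion}
x\text{ is regular whenever}\quad\lim_{\rho\to0}\rho^{2-2n}\int_{B_\rho(x)}|dp|^2=0.
\end{equation}
Indeed, by the Poincar\'e inequality a sequence of the rescalings $p(x+\rho\,\cdot)$ converges in $W^{1,2}(\Delta^n)$ to a constant projection of rank $k$. After a constant change of frame this is $p_0$, and the lemma applies. When $n=1$ the limit in \eqref{criterion} is always zero, so every point is regular.

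\begin{proof}[Proof for $n=1$]
The Cauchy transform $\mathcal C$, which is convolution with $1/\pi z$, is a right inverse of $\pl_{\bar z}$. It is bounded from $L^{4/3}(\Delta)$ to $L^4(\Delta)$ by the Hardy-Littlewood-Sobolev inequality. So for small $\epsilon_1$ the map $Q\mapsto I-\mathcal C((\pl_{\bar z}p)Q)$ is a contraction on matrix functions in $L^4(\Delta)$. Its fixed point satisfies
\[
\pl_{\bar z}Q=-(\pl_{\bar z}p)Q\in L^{4/3},\qquad\|Q-I\|_{L^4}\le C\epsilon_1.
\]
The product rule, justified by mollifying $Q$, gives $\pl_{\bar z}(pQ)=(I-p)(\pl_{\bar z}p)Q=0$. Thus $pQ$ is holomorphic. The difference $pQ-p_0=(p-p_0)Q+p_0(Q-I)$ is $O(\epsilon_1)$ in $L^1(\Delta)$, and hence uniformly on $\frac12\Delta$. There the first $k$ columns of $pQ$ are close to the first $k$ basis vectors, and they lie in $\im p$. So they span $\im p$, which is the graph of a holomorphic $f$ with $|f|\le1$. We take $\rho_1=\frac12$.
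\end{proof}

\begin{proof}[Proof for $n>1$]
We use induction on $n$. Write points as $(z,w)\in\Delta^{n-1}\times\Delta$, and put $\Omega=\rho_{n-1}\Delta^{n-1}$, $\Omega'=\frac12\Omega$ and $\tau=1/400$. Almost all slices $p(z,\cdot)$ and $p(\cdot,w)$ are weak projections. If $\epsilon_n$ is small, Chebyshev's inequality shows that all but a small measure of them satisfy the hypothesis of the lemma in dimension $1$ or $n-1$. We obtain measurable sets $U\subset\Omega$ and $W\subset\tau\Delta$, with $|\Omega\setminus U|<\frac12|\Omega'|$ and $|W|>\frac12|\tau\Delta|$, such that:
\begin{itemize}
\item for $z\in U$, $\im p(z,\cdot)$ is almost everywhere on $\frac12\Delta$ the graph of a holomorphic $g_z$ with $|g_z|\le1$;
\item for $w\in W$, $\im p(\cdot,w)$ is almost everywhere on $\Omega$ the graph of a holomorphic $f_w$ with $|f_w|\le C_{n-1}$.
\end{itemize}
The function $g_z(w)$ is jointly measurable, since it is the mean over a small disc about $w$ of the matrix whose graph is $\im p(z,\cdot)$. By Fubini's theorem we may remove a null set from $W$ so that for each $w\in W$
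\begin{equation}\label{agree}
f_w(z)=g_z(w)\quad\text{for almost every }z\in U.
\end{equation}
Shrinking $W$ slightly, we may also assume that it is compact.

We now interpolate in $w$ at Leja points. Put $N_m(w)=\prod_{j=0}^{m-1}\frac{w-w_j}\tau$, where $w_m\in W$ is chosen recursively to maximize $|N_m|$ on $W$. Since $\int_\Delta\log|\zeta|=-\pi/2$ and $|W|>\frac12|\tau\Delta|$, the mean of $\log|(w-w_j)/\tau|$ over $W$ is at least $-1$. Hence $|N_m(w_m)|\ge e^{-m}$. Define holomorphic matrices $c_0,c_1,\dots$ on $\Omega$ by the triangular system
\[
f_{w_m}(z)=\sum_{j\le m}c_j(z)N_j(w_m).
\]
The numbers $a_m=|c_m(z)N_m(w_m)|$ satisfy $a_m\le C_{n-1}+\sum_{j<m}a_j$, because $|N_j(w_m)|\le|N_j(w_j)|$. So $a_m\le2^mC_{n-1}$, and
\begin{equation}\label{crude}
|c_m|\le C\,6^m\quad\text{on }\Omega.
\end{equation}

For almost every $z\in U$, \eqref{agree} shows that the $c_m(z)$ are the Newton coefficients of $g_z$ at the nodes $w_j$. Hermite's formulas, with integrals over $|\zeta|=3/8$ and $w\in\tau\Delta$, read
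\[
c_m(z)=\frac1{2\pi i}\oint\frac{g_z(\zeta)\,d\zeta}{(\zeta-w_m)N_m(\zeta)},\qquad
g_z(w)-\sum_{j<m}c_j(z)N_j(w)=\frac{N_m(w)}{2\pi i}\oint\frac{g_z(\zeta)\,d\zeta}{(\zeta-w)N_m(\zeta)}.
\]
Here $|N_m(\zeta)|\ge100^m$ and $|N_m(w)|\le2^m$. So for these $z$ the series $\sum c_m(z)N_m$ converges to $g_z$ on $\tau\Delta$, and
\begin{equation}\label{fine}
|c_m(z)|\le C\,100^{-m}.
\end{equation}

For any $z\in\Omega'$, the set $U$ fills at least half of the polydisc $z+\Omega'\subset\Omega$. Apply the mean value inequality on this polydisc to the plurisubharmonic function $\log|c_m|$. By \eqref{crude} and \eqref{fine},
\[
|c_m|\le C\,(6/100)^{m/2}\le C\,4^{-m}\quad\text{on all of }\Omega'.
\]
Therefore $f(z,w)=\sum c_m(z)N_m(w)$ is holomorphic on $\Omega'\times\tau\Delta$, and $|f|\le2C$.

Finally we identify the graph of $f$. For $w\in W$, \eqref{agree} gives $f(\cdot,w)=f_w$ almost everywhere on $U\cap\Omega'$. This set has positive measure, so the equality holds on $\Omega'$. Thus $\im p$ is the graph of $f$ almost everywhere on $\Omega'\times W$. For almost every $z\in\Omega'$, the one-dimensional case of \eqref{criterion} shows that $\im p(z,\cdot)$ agrees almost everywhere with a holomorphic subbundle over $\Delta$. This subbundle equals the graph of $f(z,\cdot)$ almost everywhere on $W$, and hence on all of $\tau\Delta$. The lemma follows with $\rho_n=\min(\rho_{n-1}/2,\tau)$.
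\end{proof}

To finish we use two classical facts. Here $\mathcal H^d$ denotes Hausdorff measure.
\begin{itemize}
\item[(i)] If $\varphi\in L^1_{loc}(\C^n)$, then $\rho^{2-2n}\int_{B_\rho(x)}|\varphi|\to0$ as $\rho\to0$ for $\mathcal H^{2n-2}$-almost every $x$ \cite[\S2.4.3]{EG}.
\item[(ii)] (Levi's theorem, see \cite[Chapter 1]{Siu}.) Let $n\ge2$ and let $V\subset\Delta^{n-1}$ be open and nonempty. Every meromorphic function on $(\Delta^{n-1}\times\{\frac12<|w|<1\})\cup(V\times\Delta)$ extends meromorphically to $\Delta^n$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{UY}]
The assertion is clear near regular points, so we may assume $n\ge2$. The set $S$ of points which are not regular is closed, and $\mathcal H^{2n-2}(S)=0$ by \eqref{criterion} and (i). In particular $S$ does not disconnect any domain. Work in a coordinate ball centered at a point $x\in S$. Off $S$, the image of $p$ is represented by a holomorphic subbundle. After permuting the frame, this subbundle is generically the graph of a matrix $f$ of meromorphic functions on the complement of $S$.

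Locally Lipschitz maps preserve $\mathcal H^{2n-2}$-null sets. Projecting $S\setminus\{x\}$ to $\mathbf P^{n-1}$, we find a complex line which meets $S$ only at $x$. Take it as the $w$-axis. After rescaling $z$ and $w$, the closure of $\Delta^n$ lies in our ball and $S$ misses $\Delta^{n-1}\times\{\frac12<|w|<1\}$. The projection of $S\cap\overline{\Delta^n}$ to the $z$-space is compact and null, so $S$ also misses $V\times\Delta$ for some nonempty open $V\subset\Delta^{n-1}$. By (ii), $f$ extends meromorphically from the union of these two sets to $\Delta^n$. The extension agrees with $f$ on the connected set $\Delta^n\setminus S$.

Near $x$ write $f=f_1/q$, with $f_1$ a holomorphic matrix and $q\not\equiv0$ a holomorphic function. Then $\F$ is the kernel of
\[
\mathcal O^k\oplus\mathcal O^{r-k}\longrightarrow\mathcal O^{r-k},\qquad(\xi,\xi')\longmapsto q\xi'-f_1\xi.
\]
So $\F$ is coherent with torsion free quotient. Where $q\ne0$ its fiber is the graph of $f$, which is $\im p$ almost everywhere. This proves Theorem \ref{UY}, and with it Theorem \ref{main}.
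\end{proof}

\end{document}
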